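\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bsf}{\boldsymbol{f}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bkap}{\boldsymbol{\kappa}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
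\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\lc}{lc}
\allowdisplaybreaks

\begin{document}

\title{Metrical asymptotics for the discrepancy of digital Kronecker-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larcher and Pillichshammer proved that almost every $s$-dimensional digital
Kronecker-sequence has star discrepancy $D_N^\ast\ge c(\log N)^s\log\log N$
for infinitely many $N$. We show that this holds for all $N$ outside a set of
density zero, and for $s\ge2$ we find the optimal constant. For $s\ge 2$ we
also prove an asymptotic formula in measure for $D_N^\ast$ as $N$ runs through
all integers. Its main term depends on the digits of $N$. Over the field with
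two elements it is
$$\frac{2^s-1}{4^s(s-1)!}\sum_{w\ge1}\Big\|\frac{N}{2^w}\Big\|\,w^{s-1}\log_2w .$$
\end{abstract}

\section{Introduction and statement of the results}

The classical {\it Kronecker-sequence} with real parameters
$\alpha_1,\ldots,\alpha_s$ consists of the points
$(\{n\alpha_1\},\ldots,\{n\alpha_s\})$, $n\in\NN_0$. We measure the
distribution of such a sequence by its unnormalized star discrepancy.

\begin{definition}[star discrepancy]
For a sequence $\cS=(\bx_n)_{n\ge0}$ in $[0,1)^s$ put
$$D(\by,N)=\#\{0\le n<N:\bx_n\in[\bzero,\by)\}-Ny_1\cdots y_s$$
and $D_N^\ast(\cS)=\sup_{\by\in[0,1)^s}|D(\by,N)|$.
\end{definition}

By a theorem of Beck \cite{beck}, for positive increasing $\varphi$ almost all
Kronecker-sequences have discrepancy $O((\log N)^s\varphi(\log\log N))$
exactly when $\sum1/\varphi(n)$ converges. This describes the largest values
of the discrepancy. Its usual size was found for $s=1$ by Kesten
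\cite{kesten}: the discrepancy with respect to all intervals, divided by
$\log N\log\log N$, tends to $2/\pi^2$ in measure. The distribution of the
discrepancy in higher dimensions is among the questions raised in \cite{DFs}.

We study the analog over finite fields, which goes back to Niederreiter
\cite{nie} and to Larcher and Niederreiter \cite{LN}. Let $q$ be a prime and
let $\ZZ_q$ be the field with $q$ elements. For a Laurent series
$g\in\ZZ_q((x^{-1}))$ let $\lc(g)$ be its leading coefficient and $\{g\}$ its
part with negative exponents. The coefficient of $x^{-i}$ is called the $i$th
{\it digit} of $g$. Let $\TT$ be the compact group of all $g$ with $g=\{g\}$,
and let $\mu_s$ be the Haar probability measure on $\TT^s$. The substitution
$x=q$ turns polynomials into nonnegative integers and elements of $\TT$ into
real numbers. With these identifications, the {\it digital Kronecker-sequence}
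$\cS(\bsf)$ of $\bsf\in\TT^s$ consists of the points
$$\bx_n=(\{nf_1\},\ldots,\{nf_s\}),\qquad n\in\NN_0,$$
the products being formed in $\ZZ_q((x^{-1}))$.

Larcher \cite{L95} obtained the upper bound
$O((\log N)^s(\log\log N)^{2+\varepsilon})$ for almost all $\bsf$. In the
other direction the following was proved in \cite{LP}.

\begin{theorem}[Larcher and Pillichshammer, 2013]\label{thLP}
There is a $c>0$, depending only on $q$ and $s$, such that for $\mu_s$-almost
all $\bsf$ the inequality
\begin{equation}\label{lower}
D_N^\ast(\cS(\bsf))\ge c\,(\log N)^s\log\log N
\end{equation}
has infinitely many solutions $N$.
\end{theorem}

The proof detects one unusually good diophantine approximation at a time, and
it produces a sparse sequence of $N$. Lower bounds at a prescribed $N$ for
most parameters are posed as problems, for closely related point sets, in
\cite[Section~2]{Lsurvey}. The lack of sharp estimates for $s\ge2$ is also
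noted in the recent paper \cite{hofer}.

We determine the asymptotic size of $D_N^\ast$ at every prescribed $N$, and we
show that \eqref{lower} holds for almost all $N$. The main terms involve the
following function. Write $\|u\|$ for the distance from $u\in\RR$ to $\ZZ$,
put $\omega=\exp(2\pi\mathrm{i}/q)$, and let $e(g)=\omega^{g_1}$, where $g_1$
is the first digit of $g$.

\begin{definition}[the function $\Psi$]
For $\kappa\in\ZZ_q^\ast$ let $\phi_\kappa$ have period one and satisfy
$\phi_\kappa(u)=\{qu\}+\sum_{b=1}^{\lfloor qu\rfloor}\omega^{\kappa b}$ on
$[0,1)$. For $\bkap=(\kappa_0,\ldots,\kappa_s)\in(\ZZ_q^\ast)^{s+1}$, reals
$u_0,\ldots,u_s$ and a Laurent series $\xi$ put
$$\Theta_{\bkap}(u_0,\ldots,u_s;\xi)=\sum_{0\ne g\in\ZZ_q[x]}
\frac{e(g\xi)}{q^{(s+1)\deg g}}\prod_{j=0}^s\phi_{\lc(g)\kappa_j}(q^{\deg g}u_j).$$
This is real, since the terms of $g$ and $-g$ are conjugate. Let
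$\psi_{\bkap}(u_0)$ be its supremum over $u_1,\ldots,u_s$ and $\xi$, and let
$$\Psi(u)=\frac{1-q^{-s}}{q^{s+1}(s-1)!}\sum_{\bkap:\,\kappa_1=1}\psi_{\bkap}(u).$$
\end{definition}

For $s\ge2$ we shall see that $\Psi(u)\asymp\|u\|$, and that
\begin{equation}\label{psi2}
\Psi(u)=\frac{2^s-1}{4^s(s-1)!}\,\|u\|\qquad\mbox{if } q=2 .
\end{equation}

\begin{theorem}\label{thA}
Let $q$ be a prime, let $s\ge2$, and put
$$A(N)=\sum_{w=1}^\infty\Psi(N/q^w)\,w^{s-1}\log_qw .$$
Then $D_N^\ast(\cS(\bsf))/A(N)\to1$ in $\mu_s$-measure as $N\to\infty$.
\end{theorem}

No condition is placed on the digits of $N$. For $q=2$, for example,
$$A(2^m)\sim\frac{2^s-1}{4^s(s-1)!}\,m^{s-1}\log_2m,\qquad
A(\lfloor2^m/3\rfloor)\sim\frac{2^s-1}{3\cdot4^s\,s!}\,m^s\log_2m .$$

\begin{theorem}\label{thB}
Let $q$ be a prime, let $s\ge2$, and put
$$c(q,s)=\frac1{s(\log q)^{s+1}}\int_0^1\Psi(u)\rd u .$$
For $\mu_s$-almost all $\bsf$ the following holds.
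\begin{enumerate}
\item[\rm(a)] If $c<c(q,s)$, then \eqref{lower} holds for all $N$ outside a set
of density zero. For large $X$ there are at most $X\exp(-(\log X)^\delta)$
exceptions $N\le X$, where $\delta=\delta(c,q,s)>0$.
\item[\rm(b)] If $c>c(q,s)$, then the $N$ satisfying \eqref{lower} have lower
density zero.
\end{enumerate}
\end{theorem}

In particular $c(2,s)=(2^s-1)/(4^{s+1}s!\,(\log2)^{s+1})$. Part (a) is also
true for $s=1$; see the remark at the end. We obtain no rate of convergence in
Theorem~\ref{thA}, and we do not study the largest values of $D_N^\ast$.

As in \cite{beck,DF,LP}, the discrepancy is governed by the frequencies $\bk$
for which $\{\bk\cdot\bsf\}$ is small. For typical $N$, the roughly $\log N$
largest terms can be maximized simultaneously by a choice of $\by$, and they
give $A(N)$. The trivial bound for the other terms is at least of the same
order, so the main task is to show that they cancel uniformly in $\by$. This
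is done in Lemma~\ref{lecancel}. Its proof is suggested by entropy arguments
for higher rank diagonal actions, as in \cite{EL}, but uses no result of that
theory. From \cite{LP} we take the use of pairwise independence, and the idea
that changing a few coefficients of a good frequency destroys it.

Section~\ref{secaux} contains the lemmas. Theorems~\ref{thA} and~\ref{thB} are
proved in Sections~\ref{secA} and~\ref{secB}.

\section{Auxiliary results}\label{secaux}

Let $s\ge2$. Implied constants depend only on $q$ and $s$, and $\PP$, $\EE$
refer to $\mu_s$. We discard the null set on which $1,f_1,\ldots,f_s$ are
linearly dependent over $\ZZ_q[x]$. The digits of $\{nf_j\}$ are then the
ordinary $q$-adic digits of the corresponding real number. Arithmetic inside
$e(\cdot)$ and in scalar products is that of Laurent series.

Put $a(k)=\deg k+1$ for $0\ne k\in\ZZ_q[x]$, and $a(0)=0$. Write
$|\ba|=a_1+\cdots+a_s$. For $\bk\in\ZZ_q[x]^s$ let
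$\ba(\bk)=(a(k_1),\ldots,a(k_s))$ and $\theta(\bk)=\{\bk\cdot\bsf\}$, and let
$w(\bk)$ be the number of leading zero digits of $\theta(\bk)$, with
$w(\bzero)=\infty$. The {\it level} of $\bk\ne\bzero$ is
$$t(\bk)=w(\bk)-|\ba(\bk)| .$$
We also use the $\ZZ_q$-vector spaces
$$V(\ba,w)=\{\bk:\ a(k_j)\le a_j\mbox{ for all }j,\ w(\bk)\ge w\},$$
the grid $\QQ^s(q^m)=[0,1)^s\cap q^{-m}\ZZ^s$, and
$$J_k(y)=\int_0^ye(-kz)\rd z,\qquad J_{\bk}(\by)=\prod_{j=1}^sJ_{k_j}(y_j),\qquad
G_N(\bk)=\sum_{n<N}e(n\theta(\bk)).$$
The functions $z\mapsto e(kz)$ are the Walsh functions, and the first lemma is
standard; compare \cite{DP,LP}.

\begin{lemma}\label{lewalsh}
We have $|\phi_\kappa(u)|\asymp\|u\|$. For $k\ne0$ and $\bk\ne\bzero$,
\begin{align*}
J_k(y)&=q^{-a(k)}e(-ky)\,\phi_{\lc(k)}(q^{a(k)-1}y),\\
G_N(\bk)&=q^{w(\bk)}e(N\theta(\bk))\,\phi_{-\lc(\theta(\bk))}(N/q^{w(\bk)+1}).
\end{align*}
For $\by\in\QQ^s(q^m)$ we have $D(\by,N)=\sum G_N(\bk)J_{\bk}(\by)$, summed
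over all $\bk\ne\bzero$ whose components have degree less than $m$.
\end{lemma}

\begin{proof}
Let $a=a(k)$. The function $e(-kz)$ is constant on $q$-adic intervals of
length $q^{-a}$ and has integral zero over those of length $q^{1-a}$. The
remaining incomplete interval gives the formula for $J_k$. The same argument
with blocks of integers gives $G_N$. The last assertion is the finite Walsh
expansion of the indicator function of $[\bzero,\by)$. Finally
$|\phi_\kappa(u)|=q|J_\kappa(u)|$. As $u$ runs through $[0,1]$, the point
$J_\kappa(u)$ traverses at constant speed a closed polygon with $q$ distinct
vertices on a circle. It is zero only at the two ends, so
$|\phi_\kappa(u)|\asymp\|u\|$.
\end{proof}

\begin{lemma}\label{letheta}
\begin{enumerate}
\item[\rm(i)] The terms of $\Theta_{\bkap}$ with $\deg g\ge H$ have absolute sum
$O(q^{-H}\|u_0\|)$.
\item[\rm(ii)] Changing the digits of $u_0,\ldots,u_s,\xi$ after the $H$th
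changes $\Theta_{\bkap}$ by $O(q^{-H})$.
\item[\rm(iii)] We have $\psi_{\bkap}(u)\asymp\|u\|$, and \eqref{psi2} holds.
\item[\rm(iv)] Replacing every $\Theta_{\bkap}$ by $-\Theta_{\bkap}$ does not
change $\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms of degree $h$ contribute $O(q^{-sh}\|q^hu_0\|)$, which gives (i). In
(ii) each factor $\phi(q^hu_j)$ with $h<H$ changes by at most $q^{h+1-H}$, and
$e(g\xi)$ does not change. Summing over $h$ gives (ii).

As a function of $\xi$, $\Theta_{\bkap}$ has mean zero and has the Fourier
coefficient $\prod_j\phi_{\kappa_j}(u_j)$. Its supremum is therefore at least
half the modulus of this product. With (i) this gives
$\psi_{\bkap}(u)\asymp\|u\|$.

For $q=2$ we have $|\phi_1(u)|=2\|u\|$, and Parseval's identity for the
indicator of $[0,u)$ reads $\sum_{h\ge0}2^{-h}\phi_1(2^hu)^2=4u(1-u)\le1$. By
the Cauchy--Schwarz inequality,
$$|\Theta|\le2\|u_0\|\sum_{h\ge0}2^{-h}|\phi_1(2^hu_1)\phi_1(2^hu_2)|\le2\|u_0\|.$$
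For $u_1=\cdots=u_s=1/2$ and suitable $\xi$ we have $\Theta=2\|u_0\|$. This
proves \eqref{psi2}.

For irrational $u$ we have $\phi_\kappa(-u)=-\phi_{-\kappa}(u)$, and by (ii)
the suprema may be taken over irrational $u_1$. So changing the sign of
$\Theta_{\bkap}$ has the same effect on the supremum as changing that of
$\kappa_1$. Since $\psi_{-\bkap}=\psi_{\bkap}$, (iv) follows.
\end{proof}

The expectation of $e(n\theta(\bk)+n'\theta(\bk'))$ vanishes unless
$n\bk+n'\bk'=\bzero$. Hence, as in \cite{LP}, $\theta(\bk)$ is uniformly
distributed for $\bk\ne\bzero$, and $\theta(\bk)$, $\theta(\bk')$ are
independent if $\bk$, $\bk'$ are linearly independent over $\ZZ_q[x]$. In
particular, for $w,t\ge0$,
\begin{equation}\label{first}
\begin{gathered}
\EE|V(\ba,w)|\le1+q^{|\ba|-w},\\
\EE\,\#\{\bk:w(\bk)=w,\ t(\bk)=t\}\le(w+1)^{s-1}q^{-t}.
\end{gathered}
\end{equation}

\begin{lemma}\label{leconc}
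For each $\bk$ without zero components let $Z_{\bk}\in[0,1]$ be a function of
$\theta(\bk/\gcd\bk)$. Suppose that $\EE Z_{\bk}\le\pi(\ba(\bk))$ for a
function $\pi$ with $\sum_{\bk}\pi(\ba(\bk))\le n$. Then $Z=\sum Z_{\bk}$
satisfies $\EE|Z-\EE Z|\ll n^{2/3}$.
\end{lemma}

\begin{proof}
Let $g$ be monic of degree $h$. It divides a proportion at most $q^{-2h}$ of
the $\bk$ with given $\ba(\bk)$. So the part of $Z$ with $\gcd\bk=g$ has mean
at most $nq^{-2h}$. When scalar multiples are grouped together its summands
are pairwise independent, so its variance is $O(nq^{-2h})$. The $q^h$
polynomials of degree $h$ therefore contribute
$\ll\min(n^{1/2},nq^{-h})\le n^{2/3}q^{-h/3}$ to $\EE|Z-\EE Z|$.
\end{proof}

We call $\bk$ {\it primitive} if it has no zero component, $k_1$ is monic, and
$k_1,\ldots,k_s$ and the polynomial part of $\bk\cdot\bsf$ have no common
factor. For given $\bk$ this depends only on $\theta(\bk/\gcd\bk)$. Every
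vector without zero components is uniquely of the form $g\bk$ with $\bk$
primitive and $\deg g\le w(\bk)$. Then $\theta(g\bk)=g\theta(\bk)$, so
\begin{equation}\label{multiple}
w(g\bk)=w(\bk)-\deg g,\qquad t(g\bk)=t(\bk)-(s+1)\deg g .
\end{equation}
Put $\bkap(\bk)=(-\lc(\theta(\bk)),\lc(k_1),\ldots,\lc(k_s))$. By
Lemma~\ref{lewalsh}, $G_N(g\bk)J_{g\bk}(\by)$ is the term belonging to $g$ in
$$T_{\bk}(\by)=q^{t(\bk)}\,\Theta_{\bkap(\bk)}\Big(\frac N{q^{w(\bk)+1}},
q^{a(k_1)-1}y_1,\ldots,q^{a(k_s)-1}y_s;\ \bk\cdot(N\bsf-\by)\Big).$$
The next lemma counts primitive vectors. It also shows that in a sparse family
nearly all the $T_{\bk}$ can be maximized together.

\begin{lemma}\label{leselect}
Let $0<\varepsilon<1/10$, let $M$ be large, $H=\lceil\log^2M\rceil$ and
$Q\le M^{s+1}$. Let $\cC$ be a set of pairs $(w,t)$ with $M^{1/3}\le w\le2M$
and $1\le q^t\le Q$ such that
$\sum_{(w,t)\in\cC}w^{s-2}q^{-t}\le M^{-\varepsilon}$. The set $\cV$ of
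primitive $\bk$ with $(w(\bk),t(\bk))\in\cC$ has a subset $\cV^\ast$ with the
following properties.
\begin{enumerate}
\item[\rm(i)] Distinct $\bk,\bk'\in\cV^\ast$ satisfy $|a(k_j)-a(k_j')|>4H$ for
all $j$. If moreover
$\sum_{t:(w,t)\in\cC}w^{s-1}q^{-t}\le M^{-\varepsilon}$ for every $w$, then
also $|w(\bk)-w(\bk')|>4H$.
\item[\rm(ii)] By a choice of $\by\in\QQ^s(q^{3M})$ one can prescribe, for all
$\bk\in\cV^\ast$ at once, the first $H$ digits of $\{\bk\cdot\by\}$ and of
each $\{q^{a(k_j)-1}y_j\}$.
\item[\rm(iii)] Let $0\le\chi(\bkap,w)\ll1$ and
$U=\sum_ww^{s-1}\max_{\bkap}\chi(\bkap,w)$, summed over the $w$ occurring in
$\cC$. Let $Z$ and $Z^\ast$ be the sums of
$q^{t(\bk)}\chi(\bkap(\bk),w(\bk))$ over $\cV$ and over $\cV^\ast$. Then
\begin{gather*}
\EE Z=(1+o(1))\frac{1-q^{-s}}{q^{s+1}(s-1)!}
\sum_{(w,t)\in\cC}w^{s-1}\sum_{\bkap:\,\kappa_1=1}\chi(\bkap,w),\\
\EE|Z-\EE Z|\ll U^{2/3}Q^{1/3},\qquad \EE(Z-Z^\ast)\ll UM^{-\varepsilon/3}.
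\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\bk$ {\it regular} if $a(k_j)>4H$ for all $j$ and if, for every $g\ne0$
with $\deg g<H$, some power $x^{i-1}$ with $a(k_1)-3H\le i<a(k_1)$ occurs in
$gk_1$. Let $\cV^\ast$ consist of the regular $\bk\in\cV$ which are separated
as in (i) from all other regular elements of $\cV$.

For (ii), first prescribe the digits of $y_j$ with indices in
$[a(k_j),a(k_j)+H)$. These ranges are disjoint. Then go through $\cV^\ast$ in
increasing order of $a(k_1)$. The $3H$ digits of $y_1$ just before the index
$a(k_1)$ are still free. Regularity says that the linear map from them to the
first $H$ digits of $\{k_1y_1\}$ is onto. Later choices concern indices above
$a(k_1)+H$ and do not affect these $H$ digits.

We turn to (iii). Fix $w$, a vector $\ba$ with all $a_j\ge2$, and $\bkap$ with
$\kappa_1=1$. The expected number of $\bk$ with these data is
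$q^{|\ba|-w-s-1}$. If we require that a monic $g$ of degree $h<\min a_j$
divide $\bk$ and the polynomial part of $\bk\cdot\bsf$, this is multiplied by
$q^{-(s+1)h}$. The sum of the M\"obius function over the monic polynomials of
degree $h$ is $1$, $-q$, $0$ for $h=0$, $h=1$, $h\ge2$, respectively. Hence
the expected number of primitive $\bk$ with these data is
$(1-q^{-s})q^{|\ba|-w-s-1}$. There are $(1+o(1))w^{s-1}/(s-1)!$ vectors $\ba$
with $|\ba|=w-t$, and only $O(w^{s-2})$ of them have a component $1$. This
gives $\EE Z$.

By Lemma~\ref{leconc}, level $t$ contributes $O(q^t(Uq^{-t})^{2/3})$ to
$\EE|Z-\EE Z|$. Summing over $t$ gives the second estimate.

For fixed $g$ and random $k_1$ of given degree, the $3H$ coefficients in the
definition of regularity are uniformly distributed. So the proportion of
irregular $\bk$ among those with $|\ba(\bk)|=w-t$ is $O(H/w+q^{-2H})$.

Next let $\bk\ne\bk'$ be regular elements of $\cV$ which are not separated. We
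claim that they are linearly independent. Since $a(k_j)+4H\le w(\bk)$ for all
$j$, and likewise for $\bk'$, there is a $j$ with $a(k_j')\le w(\bk)$ and
$a(k_j)\le w(\bk')$. If $\bk,\bk'$ were dependent, then
$k_j'\theta(\bk)-k_j\theta(\bk')$ would be a polynomial of negative degree,
hence zero. The two vectors, extended by the polynomial parts of
$\bk\cdot\bsf$ and $\bk'\cdot\bsf$, would be proportional, and primitivity
would give $\bk=\bk'$. This proves the claim. By pairwise independence and the
hypotheses on $\cC$, the expected number of such $\bk'$, given $w(\bk)$, is
$O(HM^{-\varepsilon})$. So each of the $O(\log M)$ levels contributes
$O(UHM^{-\varepsilon})$ to $\EE(Z-Z^\ast)$.
\end{proof}

We now decompose the local discrepancy. Let $y_{j,i}$ be the digits of $y_j$.
The {\it box of shape $\ba$ around $\bz$} consists of the points whose $j$th
coordinate has the same first $a_j$ digits as $z_j$, for all $j$. The interval
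$[\bzero,\by)$ is the disjoint union of the boxes of shape $\ba\in\NN^s$
around $(y_j-b_jx^{-a_j})_j$, where $1\le b_j\le y_{j,a_j}$. A {\it block} of
length $q^w$ is a set of $q^w$ consecutive integers starting at a multiple of
$q^w$. Consider the points $\bx_n$ with $n$ in the block containing $n_0$. By
orthogonality, their number in the box of shape $\ba$ around $\bz$, minus
$q^{w-|\ba|}$, is
\begin{equation}\label{box}
q^{w-|\ba|}\sum_{\bzero\ne\bk\in V(\ba,w)}e(\bk\cdot(n_0\bsf-\bz)).
\end{equation}
Let $\Delta_t$ be the sum of \eqref{box} over the boxes with $|\ba|=w-t$ in
the decomposition of $[\bzero,\by)$. The local discrepancy of the block is
$\sum_{t\in\ZZ}\Delta_t$.

\begin{lemma}\label{leblock}
We have $\sum_{t<0}|\Delta_t|\le E_w$ and $|\Delta_t|\le E_{w,t}$ for $t\ge0$,
with random variables $E_w$, $E_{w,t}$ of expectation $O((w+1)^{s-1})$ which
depend neither on $\by$ nor on the block. Moreover
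$\PP(E_{w,t}\ne0)\le(w+1)^{s-1}q^{-t}$.
\end{lemma}

\begin{proof}
Take $E_{w,t}=q^{s+t}\sum_{|\ba|=w-t}(|V(\ba,w)|-1)$ and use \eqref{first}.
The boxes with $|\ba|>w$ are disjoint, and they are covered by the boxes
around $\by$ with shapes $\ba'\in\NN_0^s$, $|\ba'|=\max(w-s,0)$. By
\eqref{box} we may take $E_w=2q^s\sum_{\ba'}|V(\ba',w)|$.
\end{proof}

For given $N$ put
$$\sigma(w)=\|N/q^{w+1}\|,\qquad W=\{w\ge0:\sigma(w)\ge1/(2q)\}.$$
Let $N^{(w)}$ be a multiple of $q^w$ nearest to $N$. Then $N^{(0)}=N$, we have
$N^{(w)}=0$ for large $w$, and $N^{(w)}=N^{(w+1)}$ for $w\notin W$. The
interval between $N^{(w)}$ and $N^{(w+1)}$ lies in the block of length
$q^{w+1}$ containing $N$. By telescoping, the indicator of $[0,N)$ is a
combination, with coefficients $\iota(w,b_0)\in\{0,\pm1\}$, of the indicators
of the blocks of length $q^w$ containing $N-b_0x^w$, where $w\in W$ and
$b_0\in\ZZ_q$. Hence
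\begin{equation}\label{decomp}
\begin{split}
D(\by,N)&=\sum_{w\in W}\sum_{t\in\ZZ}D_{w,t}(\by),\\
D_{w,t}(\by)&=\sum_{|\ba|=w-t}\ \sum_{b_0}\ \sum_{1\le b_j\le y_{j,a_j}}
\iota(w,b_0)\,Y_{\ba,w,\bb}(N\bsf-\by),
\end{split}
\end{equation}
where
$$Y_{\ba,w,\bb}(\bz)=q^{w-|\ba|}\sum_{\bzero\ne\bk\in V(\ba,w)}
e\Big(\bk\cdot\bz-b_0x^w\theta(\bk)+\sum_{j=1}^sb_jk_jx^{-a_j}\Big).$$
Lemma~\ref{leblock} gives the next estimate with $O$ in place of $o$.

\begin{lemma}\label{lecancel}
Let $0<\varepsilon<1$. Let $W'\subseteq W\cap[0,X)$ and let $t^\ast\in\NN_0$
satisfy $q^{t^\ast}\le|W'|X^{s-2-\varepsilon}$. Then, uniformly in $N$, $W'$
and $t^\ast$,
$$\EE\sup_{\by}\Big|\sum_{w\in W'}\sum_{t=0}^{t^\ast}D_{w,t}(\by)\Big|
=o(|W'|X^{s-1}\log X)\qquad(X\to\infty).$$
\end{lemma}

\begin{proof}
{\it Step 1: Reductions.} A {\it cell} is a pair $p=(\ba,w)\in\NN^s\times W'$
whose level $w-|\ba|$ lies in $[0,t^\ast]$. Since $t^\ast\ll\log X$, there are
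$O(|W'|X^{s-1}\log X)$ cells. We may fix $\bb$, with $b_1,\ldots,b_s\ne0$. We
treat the cells with $a_1\ge a_2$; for the others interchange the first two
coordinates.

Split $Y_{\ba,w,\bb}$ according to
$\bi=(i_0,i_2,\ldots,i_s)\in\NN_0^s$, where $w(\bk)=w+i_0$ and
$a(k_j)=a_j-i_j$ for $j\ge2$. Let $Y_p$ be the part belonging to $\bi$, and
let $\cN_p$ be the sum of the moduli of its terms. Then
$\EE\cN_p\le q^{-|\bi|}$. As this is summable over $\bi$, it suffices to treat
one fixed $\bi$.

Fix an integer $K>|\bi|+4$, and let $X$ be large in terms of $K$ and
$\varepsilon$. Implied constants will not depend on $K$. We discard the
$O(K|W'|X^{s-2}\log X)$ cells with $\min a_j\le K$. Cut the levels into runs
of $K(K+1)$ consecutive values, the last run possibly being shorter. Classify
the cells by their run and by the residues of $a_1$ modulo $K$ and of $a_2$
modulo $K+1$. There are $O(\log X)$ classes. Since $K$ is arbitrary, it is
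enough to show that each class contributes $O(K^{-1/2}|W'|X^{s-1})$. From now
on all cells lie in one class.

The {\it row} of a cell is $r=(w,a_3,\ldots,a_s)$ and its {\it position} is
$v=a_1-a_2\in[0,X)$. Row and position determine the cell, because they fix
$a_1$ modulo $K(K+1)$ and confine it to an interval shorter than that. For a
real function $\alpha$ on the cells and variables $\eta_j(a)\in\{0,1\}$ put
$$F_\alpha(\bz,\eta)=\mathrm{Re}\sum_p\alpha(p)\,\eta_1(a_1)\cdots\eta_s(a_s)\,Y_p(\bz).$$
The $\eta_j$ stand for the conditions $b_j\le y_{j,a_j}$. We must bound
$\EE\max_{\bz,\eta}F_\alpha$ when $|\alpha|\le1$.

{\it Step 2: Exponential moments.} Define
$$I_\eta(\alpha)=\int_{\TT^s}\exp F_\alpha(\bz,\eta)\rd\bz,\qquad
\Phi(\alpha)=\EE\max_\eta\log I_\eta(\alpha).$$
By H\"older's inequality $\Phi$ is convex. Since $F_\alpha$ depends on at most
$sX$ digits of $\bz$,
\begin{equation}\label{R0}
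\EE\max_{\bz,\eta}F_\alpha\le\Phi(\alpha)+O(X).
\end{equation}

We prove two rules for adding functions. All frequencies of $F_\alpha$ lie in
the space $V_\alpha=V(\ba,w)$, where each $a_j$ is maximal and $w$ is minimal
over the support of $\alpha$. (Put $V_0=\{\bzero\}$.) For random $\bz$, the
pair of restrictions of the character $\bk\mapsto e(\bk\cdot\bz)$ to
$V_\alpha$ and $V_\beta$ is uniformly distributed on a subgroup of index
$|V_\alpha\cap V_\beta|$. Therefore
$I_\eta(\alpha+\beta)\le|V_\alpha\cap V_\beta|\,I_\eta(\alpha)I_\eta(\beta)$.
The intersection is the space $V(\ba,w)$ formed with the smaller of the two
bounds $a_j$ and the larger of the two bounds $w$. With these $\ba$ and $w$,
Jensen's inequality and \eqref{first} give the first rule:
\begin{equation}\label{R1}
\Phi(\alpha+\beta)\le\Phi(\alpha)+\Phi(\beta)+O(\max(1,|\ba|-w)).
\end{equation}

For the second rule put $n_0=K^2q^{t^\ast}$. Suppose that $\beta$ is supported
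on a set $\cR$ of at least $n_0$ rows and on $\ell$ positions, all smaller
than the positions in the support of $\alpha$. Suppose that
$|\beta|\le K^{-1/2}/|\cR|$ and that $F_{\alpha+\beta}$ involves $m$ of the
variables $\eta_j(a)$. We claim that
\begin{equation}\label{R2}
\Phi(\alpha+\beta)\le\Phi(\alpha)+O(m+\ell/K).
\end{equation}

Let $g=\sum g_ix^i$ be a uniformly random polynomial of degree at most $X+K$,
independent of $\bsf$. The map
$\bz\mapsto\bz^g=(z_1,\{z_2-gz_1\},z_3,\ldots,z_s)$ preserves $\mu_s$, so we
may replace $\bsf,\bz$ by $\bsf^g,\bz^g$. Replace the summation variable $\bk$
by $(k_1+gk_2,k_2,\ldots,k_s)$. This restores the original values of
$\theta(\bk)$ and $e(\bk\cdot\bz)$. Now $g$ enters $Y_p$ only through the
condition $\deg(k_1+gk_2)<a_1$ and the factor $e(b_1(k_1+gk_2)x^{-a_1})$.

Let $p$ have position $v$. Since $\deg k_2=a_2-i_2-1$, the condition involves
only the $g_i$ with $i>v+i_2$. The factor involves in addition $g_{v+i_2}$,
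and it has mean zero in this variable because $b_1\ne0$. Thus, if the $g_i$
are revealed in decreasing order of $i$, the contributions of the successive
positions are martingale differences. The contribution of position $v$ to
$F_\beta$ is bounded in modulus by
$$B_v=\frac{K^{-1/2}}{|\cR|}\sum_p\cN_p,$$
summed over the cells with position $v$ and row in $\cR$. This bound is known
before $g_{v+i_2}$ is revealed, and it does not depend on $\bz$ or $\eta$.

A variable $\zeta$ with mean zero and $|\zeta|\le B$ satisfies
$\EE\exp\zeta\le\cosh B\le\exp\min(B,B^2)$. Also $F_\alpha$ is known before
any position of $\beta$ is reached. Hence
$$\rho_\eta=\frac{I_\eta(\alpha+\beta)}{I_\eta(\alpha)}
\exp\Big(-\sum_v\min(B_v,B_v^2)\Big)$$
has expectation at most $1$, and
$\EE\max_\eta\log\rho_\eta\le\log\sum_\eta\EE\rho_\eta\le m\log2$.

To finish the proof of \eqref{R2} we show that $\EE\min(B_v,B_v^2)\ll1/K$.
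Since $\EE B_v\le K^{-1/2}$, we have
$\min(B_v,B_v^2)\le4/K+2|B_v-\EE B_v|$. The terms with $k_1=0$ contribute at
most $q^{-K}$ to $\EE B_v$. Each $\bk$ occurs in at most one cell of position
$v$. So Lemma~\ref{leconc} applies to the other terms of
$q^{-t^\ast}\sum\cN_p$, with $n=|\cR|q^{-t^\ast}\ge K^2$. It gives
$\EE|B_v-\EE B_v|\ll K^{-1/2}n^{-1/3}+q^{-K}\ll1/K$.

{\it Step 3: Trees of rows.} The {\it vertical coordinate} of a row is $w$ if
$s=2$, and $-a_3$ if $s\ge3$. Let $\be$ be the unit vector which increases it.
Adding $\be$ increases $h(r)=w-a_3-\cdots-a_s$ by one.

A {\it tree} of depth $0$ is a set of $n_0$ rows; its {\it scale} is $0$. A
tree of depth $j\ge1$ and integer scale $\ell\ge K^3$ is a union
$\cR=\cR'\cup\cR''$ of two trees of depth $j-1$ such that, for some point
$r^\ast$, the {\it lower} part $\cR'$ lies within $\ell/K$ of $r^\ast$ and the
{\it upper} part $\cR''$ lies within $\ell/K$ of $r^\ast+\ell\be$, in the
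maximum norm. Then $|\cR|=2^jn_0$, and both parts have scale at most
$4\ell/K$. For $r\in\cR$ let $d(r)\in[0,j]$ be the number of stages of the
construction at which $r$ lies in the lower part. Call $\alpha$
{\it admissible} for $\cR$ if it is supported on the rows in $\cR$ and
satisfies $|\alpha|\le K^{-1/2}d(r)/(2|\cR|)$ in row $r$.

We claim that an admissible $\alpha$ which is supported on $n$ consecutive
positions satisfies
\begin{equation}\label{tree}
\Phi(\alpha)\le\gamma_j(n+8\ell),\quad\mbox{where }\gamma_0=0,\quad
\gamma_j=\Big(1+\frac{16}K\Big)\gamma_{j-1}+O\Big(\frac1K\Big).
\end{equation}
For $j=0$ we have $\alpha=0$. For $j\ge1$ write
$\alpha=\frac12\alpha'+\frac12\alpha''+\frac14\beta$, without enlarging the
support. Here $\alpha'$ and $\alpha''$ are admissible for $\cR'$ and $\cR''$,
and $\beta$ is supported on $\cR'$ with $|\beta|\le K^{-1/2}/|\cR'|$. Cut the
positions into periods $[v_0,v_0+4\ell)$. In each period keep
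\begin{align*}
\beta&\quad\mbox{for }0\le v-v_0<\ell,\\
\alpha''&\quad\mbox{for }\ell\le v-v_0<3\ell,\\
\alpha'&\quad\mbox{for }2\ell\le v-v_0<4\ell .
\end{align*}
The sum of all these pieces, averaged over the $4\ell$ ways of cutting, is
$\alpha$. By convexity it suffices to bound $\Phi$ for one such sum.

Let $h^\ast$ be $h(r^\ast)$ minus the least level of the run, so that
$h^\ast\le h(r^\ast)$. In this paragraph we suppress errors $O(\ell/K)$. We
have $a_1+a_2=h^\ast$ in the lower part and $a_1+a_2=h^\ast+\ell$ in the upper
part. Hence all three pieces of a period satisfy
$$2a_1\le h^\ast+v_0+4\ell,\qquad2a_2\le h^\ast-v_0,$$
and the piece of $\alpha'$ even satisfies $2a_2\le h^\ast-v_0-2\ell$. Apply
\eqref{R1} to the pieces of $\alpha'$ and $\alpha''$. Taking the bound for
$a_2$ from the first and all other bounds from the second, we get
$$|\ba|-w\le(h^\ast+\ell)-h(r^\ast+\ell\be)\le0 .$$
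Similarly, all earlier periods satisfy $2a_1\le h^\ast+v_0$. So when
\eqref{R1} is used to join a period to the union of the earlier ones, we get
$|\ba|-w\le h^\ast-h(r^\ast)\le0$.

Thus each of these applications of \eqref{R1} costs $O(\ell/K)$. Before
joining a period to the earlier ones we add its piece of $\beta$ by
\eqref{R2}. Here $m\ll\ell/K$. Indeed, $a_1$ and $a_2$ lie in fixed residue
classes within intervals of length $O(\ell)$, and each other $a_j$ lies in two
intervals of length $O(\ell/K)$. By the induction hypothesis, one period
contributes at most
$$2\gamma_{j-1}(2\ell+32\ell/K)+O(\ell/K)=4\ell\gamma_j .$$
At most $n/(4\ell)+2$ periods occur, and \eqref{tree} follows.

Now let $\cR$ have depth $K$. Then $\gamma_K\ll1$ and $\ell\ll X$, so
\eqref{R0} and \eqref{tree} give $\EE\max F_\alpha\ll X$ for admissible
$\alpha$. At least half of the rows in $\cR$ have $d(r)\ge K/2$; call them
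{\it good}. If $|\alpha|\le1$ and $\alpha$ is supported on the good rows, then
$K^{1/2}\alpha/(4|\cR|)$ is admissible. Therefore
\begin{equation}\label{good}
\EE\max_{\bz,\eta}F_\alpha\ll K^{-1/2}X\cdot\#\{\mbox{good rows of }\cR\}.
\end{equation}

{\it Step 4: Covering the rows.} There are at most $|W'|X^{s-2}$ rows. Put
$R=K^2$ if $s=2$, and $R=\lceil X^{1-\varepsilon/(2s)}\rceil$ if $s\ge3$.
Divide the rows into $O(X^{\varepsilon/2})$ {\it columns} by cutting the range
of each non-vertical coordinate into intervals of length $R$. For $s=2$ there
is one column. In a given column let $\nu$ be the largest number of rows with
the same vertical coordinate. Put $\Lambda=\log^2X$. We claim that every
subset $\cQ$ of the column with $|\cQ|\ge(n_0+\nu R)\Lambda^j$ contains a tree
of depth $j$.

This is clear for $j=0$. For $j\ge1$ enclose the vertical coordinates in an
interval of length $4KR\,2^i$ with $i\ll\log X$, and cut it into $4K$ equal
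parts. Call a part heavy if it carries at least $|\cQ|/\Lambda$ rows of $\cQ$.
If the indices of two heavy parts differ by at least $K$, then trees of depth
$j-1$ in these parts form a tree of depth $j$. Otherwise pass to an interval
of half the length which contains all heavy parts, and repeat. Each such step
loses at most $4K|\cQ|/\Lambda$ rows. If we never succeed, we reach an
interval of length $2KR$ carrying at least $|\cQ|/2>2KR\nu$ rows, which is
impossible. This proves the claim.

In each column we repeatedly choose a tree of depth $K$ and remove its good
rows, until fewer than $(n_0+\nu R)\Lambda^K$ rows remain. These choices do
not depend on $\bsf$. By \eqref{good} the removed rows contribute
$O(K^{-1/2}|W'|X^{s-1})$. For $s=2$ we have $\nu R\le n_0$, and for $s\ge3$
the sum of $\nu$ over all columns is at most $|W'|X^{s-3}$. By the hypothesis
on $t^\ast$, the number of remaining rows is therefore
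$$\ll\Lambda^KK^2|W'|X^{s-2-\varepsilon/(2s)}=o(|W'|X^{s-2}).$$
Each of them contains at most $X$ cells, and $\EE\cN_p\le1$. This completes
the proof.
\end{proof}

\section{The proof of Theorem~\ref{thA}}\label{secA}

Fix $0<\varepsilon<1/10$ and let $N$ be large. Put
$$M=\lceil\log_qN\rceil+2,\qquad S=\sum_{w\ge0}(w+1)^{s-1}\sigma(w).$$
Then $W\subseteq[0,M)$ and $M^{s-1}\ll S\ll M^s$. The $w<M^{1/3}$ contribute
$O(SM^{-1/3})$ to $S$, and the $w>2M$ contribute $o(1)$ to $S$ and to $A(N)$.
Hence $A(N)\asymp S\log M$. If $0<\sigma(w)<1/(2q)$, then $w\ge1$ and
$\sigma(w-1)=q\sigma(w)$. So whenever $\sigma(w)>0$ there is a $w'\in W$ with
$w'\le w$ and $\sigma(w)\le q^{w'-w}$. It follows that
\begin{equation}\label{root}
\sum_{w\ge0}(w+1)^{s-1}\sigma(w)^{1/2}\ll\sum_{w\in W}(w+1)^{s-1}\ll S.
\end{equation}
We call a function of $\by$ {\it negligible} if the supremum of its modulus
has expectation $o(S\log M)$.

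{\it The low levels.} Let $X(w)$ be the least power of $2$ exceeding $w$, and
put
$$t_1(w)=\max\Big(0,\Big\lceil\log_q\frac S{X(w)M^{2\varepsilon}}\Big\rceil\Big).$$
Note that $0\le t_1(w)-t_1(w+1)\le1$. We claim that the part of \eqref{decomp}
with $t<t_1(w)$ is negligible. The terms with $t<0$ contribute $O(S)$ by
Lemma~\ref{leblock}. For the others split $W$ into the $O(\log M)$ sets
$W'=\{w\in W:X(w)=X\}$. By the same lemma, the sets with
$|W'|X^{s-1}\le S/\log^2M$ contribute $O(S)$ together. For the other sets $X$
tends to infinity with $N$, and $0\le t<t_1(w)$ implies
$q^t\le|W'|X^{s-2-\varepsilon}$. Since $\sum|W'|X^{s-1}\ll S$, the claim
follows from Lemma~\ref{lecancel}.

{\it Passing to primitive vectors.} Put $\tau(\bk)=t(\bk)-t_1(w(\bk))$. Every
$\bk$ occurring in the remaining part of \eqref{decomp} has $\tau(\bk)\ge0$.
The terms belonging to such a $\bk$ in the whole of \eqref{decomp} add up to
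$G_N(\bk)J_{\bk}(\by)$. The term at $(\ba,w)$ is $O(q^{t(\bk)-i})$, where
$i=w(\bk)-w+|\ba|-|\ba(\bk)|$. If it has been removed, then
$$i>t(\bk)-t_1(w)\ge\tau(\bk)-(w(\bk)-w)\ge\tau(\bk)-i .$$
So the removed terms of $\bk$ have total size
$$\ll q^{t(\bk)-\tau(\bk)/4}\sum_{w\in W,\ w\le w(\bk)}q^{-(w(\bk)-w)/2}.$$
By \eqref{first}, the sum of this over all $\bk$ with $\tau(\bk)\ge0$ has
expectation $O(S)$. Hence $D(\by,N)$ differs negligibly from
$\sum_{\tau(\bk)\ge0}G_N(\bk)J_{\bk}(\by)$.

Each term here is $O(q^{t(\bk)}\sigma(w(\bk)))$. There are $O((w+1)^{s-1})$
vectors $\ba$ with $|\ba|\le w$ and a zero component, so the $\bk$ with a zero
component contribute $O(S)$ in expectation. By \eqref{multiple}, each other
vector is a multiple $g\bk$ of a primitive $\bk$ with $\tau(\bk)\ge0$, and all
$g$ with $(s+2)\deg g\le\tau(\bk)$ occur. By Lemma~\ref{letheta}(i),
completing the sum over $g$ costs
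$O(q^{t(\bk)-\tau(\bk)/(s+2)}\sigma(w(\bk)))$. The total of these errors again
has expectation $O(S)$. We conclude that
\begin{equation}\label{approx}
D(\by,N)=\sum_{\bk\ \mathrm{primitive},\ \tau(\bk)\ge0}T_{\bk}(\by)
+\mbox{a negligible function}.
\end{equation}

{\it The main term.} Let $\cC$ be the set of pairs $(w,t)$ with
$$w\ge M^{1/3},\qquad\sigma(w)\ge M^{-\varepsilon},\qquad
M^{3\varepsilon}S/w\le q^t\le S .$$
These satisfy $w\le2M$ and $t\ge t_1(w)$, and
$\sum_{\cC}w^{s-2}q^{-t}\le2M^{-2\varepsilon}$. So Lemma~\ref{leselect}
applies with $Q=S$.

We estimate the terms of \eqref{approx} outside $\cV$ by
$|T_{\bk}|\ll q^{t(\bk)}\sigma(w(\bk))$. By \eqref{first} and \eqref{root},
$$\EE\Big(\sum_{q^{t(\bk)}>S}q^{t(\bk)}\sigma(w(\bk))\Big)^{1/2}
\le\sum_w(w+1)^{s-1}\sigma(w)^{1/2}\sum_{q^t>S}q^{-t/2}\ll S^{1/2}.$$
So the terms with $q^t>S$ contribute $o(S\log M)$ in measure. Among the
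others, those with $w<M^{1/3}$ or $\sigma(w)<M^{-\varepsilon}$ are negligible,
again by \eqref{first} and \eqref{root}. For each remaining $w$ only
$O(\varepsilon\log M)$ levels are missing from $\cC$. They contribute
$O(\varepsilon S\log M)$ in expectation.

Take $\chi(\bkap,w)=\psi_{\bkap}(N/q^{w+1})$ in Lemma~\ref{leselect}(iii), so
that $U\ll S$. Each $w$ in $\cC$ occurs with $\log_qw+O(\varepsilon\log M)$
levels. Therefore
$$\EE|Z-A(N)|\ll\varepsilon S\log M .$$
For all $\by$ we have $\sum_{\cV}T_{\bk}(\by)\le Z$. By
Lemma~\ref{letheta}(iv), $-\sum_{\cV}T_{\bk}(\by)$ has a majorant satisfying
the same estimate as $Z$. On the other hand, Lemmas~\ref{leselect}(ii)
and~\ref{letheta}(ii) give a $\by$ with
\begin{equation}\label{align}
T_{\bk}(\by)=q^{t(\bk)}\big(\psi_{\bkap(\bk)}(N/q^{w(\bk)+1})+O(q^{-H})\big)
\qquad\mbox{for all }\bk\in\cV^\ast .
\end{equation}
For this $\by$ we have $\sum_{\cV}T_{\bk}(\by)=(1+o(1))Z+O(Z-Z^\ast)$, and
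$\EE(Z-Z^\ast)=o(S)$. Markov's inequality now gives, for every $\delta>0$,
$$\limsup_{N\to\infty}\PP\big(|D_N^\ast-A(N)|>\delta A(N)\big)\ll\varepsilon/\delta .$$
Letting $\varepsilon\to0$ proves the theorem. \hfill$\qed$

\section{The proof of Theorem~\ref{thB}}\label{secB}

Let $N$ be uniformly distributed in $[0,q^m)$. By Lemma~\ref{letheta}(ii), for
$H\le w\le m$ the value $\Psi(N/q^w)$ is, up to $O(q^{-H})$, a function of $H$
consecutive digits of $N$ with mean $\int_0^1\Psi$. By Chebyshev's inequality,
$A(N)/((\log N)^s\log\log N)$ tends to $c(q,s)$ in probability as
$m\to\infty$. Let $c>c(q,s)$. By Theorem~\ref{thA}, the expected proportion of
$N<q^m$ which satisfy \eqref{lower} tends to zero. Fatou's lemma gives (b).

Part (a) needs an estimate which holds for all $N$ simultaneously. Fix
$0<\varepsilon<1/10$, let $M$ be large, and apply Lemma~\ref{leselect} to
$$\cC=\{(w,t):\ \varepsilon M\le w<M,\ \
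M^{s-1+2\varepsilon}\le q^t\le M^{s-\varepsilon}\}.$$
The additional hypothesis in part (i) of that lemma is satisfied. Put
$w_0=\lceil M^{1-\varepsilon/2}\rceil$. With probability
$1-O(M^{-\varepsilon/3})$ the following three statements hold.
\begin{enumerate}
\item[(A)] We have $|\cV^\ast|\le M^{1-\varepsilon}$ and
$$\sum_{\bk\in\cV^\ast}q^{t(\bk)}\int_0^1\psi_{\bkap(\bk)}
\ge(1-O(\varepsilon))\,\frac{M^s\log_qM}s\int_0^1\Psi .$$
\item[(B)] If $\bh\ne\bzero$ has components of degree less than $3M$ and at
most $2sHM^{1-\varepsilon}$ nonzero coefficients, then $w(\bh)<w_0$.
\item[(C)] We have $\sum_{w<w_0}\big(E_w+\sum_{t\ge0}E_{w,t}\big)\le M^s$.
\end{enumerate}
Statement (A) follows from \eqref{first}, Lemma~\ref{leselect}(iii) and
Markov's inequality. In (B) there are only $q^{o(w_0)}$ vectors $\bh$, and
each fails with probability $q^{-w_0}$. In (C), by Lemma~\ref{leblock}, the
terms with $q^t>M^{s+1}$ all vanish with probability $1-O(1/M)$, and the sum
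of the others has expectation $O(w_0^s\log M)$.

Assume (A), (B) and (C). We show that for every $N$
\begin{equation}\label{allN}
D_N^\ast\ge\sum_{\bk\in\cV^\ast}q^{t(\bk)}\psi_{\bkap(\bk)}(N/q^{w(\bk)+1})-O(M^s).
\end{equation}
Let $N'$ be the largest multiple of $q^{w_0}$ not exceeding $N$. By (C) we
have $D(\by,N)=D(\by,N')+O(M^s)$. Prescribe digits as in
Lemma~\ref{leselect}(ii) so that \eqref{align} holds, and let
$\cY\subseteq\QQ^s(q^{3M})$ be the affine space of all solutions. We average
the identity $D(\by,N')=\sum_{\bl}G_{N'}(\bl)J_{\bl}(\by)$ of
Lemma~\ref{lewalsh} over $\cY$.

Let $\bk^{(1)},\ldots,\bk^{(n)}$ be the elements of $\cV^\ast$ in increasing
order of $a(k_1)$, and put
$$\cL=\{g_1\bk^{(1)}+\cdots+g_n\bk^{(n)}:\deg g_i<H\}.$$
By Lemma~\ref{lewalsh}, $e(ly)J_l(y)$ is a sum of functions of single digits
of $y$. So on the grid $J_{\bl}$ is a combination of characters
$e(-\bl'\cdot\by)$, where $\bl'$ differs from $\bl$ in at most $s$
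coefficients. Such a character has average zero on $\cY$ unless $\bl'$ agrees
with an element of $\cL$ outside the $snH$ coefficients which correspond to
the prescribed digits of $\by$. Thus $J_{\bl}$ has average zero unless
$\bl-\bh\in\cL$ for some $\bh$ with at most $s(nH+1)$ nonzero coefficients.
All elements of $\cL$ have $w\ge\varepsilon M-H\ge w_0$, and $G_{N'}(\bl)=0$
unless $w(\bl)\ge w_0$. A nonzero contribution therefore forces
$w(\bh)\ge w_0$, and then $\bh=\bzero$ by (B). So only the $\bl\in\cL$
contribute.

Suppose that $\bl=g_i\bk^{(i)}+\cdots+g_{i+r}\bk^{(i+r)}$ with $r\ge1$ and
$g_ig_{i+r}\ne0$. By Lemma~\ref{leselect}(i), no leading terms cancel in the
components of $\bl$ or in $\theta(\bl)$. Hence $w(\bl)\le w(\bk^{(i)})$,
$a(l_j)\ge a(k_j^{(i)})$ for all $j$, and $a(l_1)\ge a(k_1^{(i)})+4rH$. The
total contribution of these vectors is
$$\ll\sum_{\bl}q^{t(\bl)}\le nM^s\sum_{r\ge1}q^{(r+1)H-4rH}=o(1).$$
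There remain the multiples $g\bk$ with $\bk\in\cV^\ast$ and $\deg g<H$. We have
$G_{N'}=G_N+O(q^{w_0})$ and $w(\bk)\ge\varepsilon M$. So by
Lemma~\ref{letheta}(i) the multiples of $\bk$ contribute
$T_{\bk}(\by)+O(q^{t(\bk)-H})$ at each $\by$. Together with \eqref{align} this
proves \eqref{allN}.

Now keep $\bsf$ fixed and let $N$ be uniformly distributed modulo $q^M$. Up to
$O(q^{t(\bk)-H})$, the summand of $\bk$ in \eqref{allN} depends only on the
digits of $N$ with indices in $(w(\bk)-H,w(\bk)]$. These ranges are disjoint.
So up to $o(1)$ we have a sum of independent nonnegative variables of size
$O(M^{s-\varepsilon})$, whose mean is bounded from below by (A). By Chernoff's
inequality,
$$D_N^\ast\ge(1-O(\varepsilon))\,\frac{M^s\log_qM}s\int_0^1\Psi$$
for all $N$ outside a proportion $\exp(-M^\varepsilon)$ of the residue classes
modulo $q^M$.

By the Borel--Cantelli lemma, for almost all $\bsf$ the statements (A), (B)
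and (C) hold for $M=M_i=\lfloor(1+\varepsilon)^i\rfloor$ and all large $i$. If
$q^{M_i}\le X<q^{M_{i+1}}$, then all but $2X\exp(-M_i^\varepsilon)$ of the
integers $N\le X$ satisfy
$$D_N^\ast\ge(1-O(\varepsilon))\,c(q,s)(\log X)^s\log\log X .$$
Letting $\varepsilon$ run through a sequence tending to zero proves (a).
\hfill$\qed$

\begin{remark}
Part (a) also holds for $s=1$, with the same formula for $c(q,1)>0$. The proof
of (a) does not use Lemma~\ref{lecancel}. From Lemma~\ref{letheta} it needs
only $\|u\|\ll\psi_{\bkap}(u)\ll1$ and errors $O(Hq^{-H})$ in (i) and (ii),
which remain true. It remains to replace pairwise independence in the proof of
Lemma~\ref{leselect}, for the set $\cC$ of this section.

For $s=1$ the primitive $k$ with $t(k)\ge0$ are monic denominators of
convergents of $f_1$, and $w(k)+1$ is the degree of the next denominator. The
partial quotients are independent, each taking a nonconstant value $g$ with
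probability $q^{-2\deg g}$; see \cite{nie88}. Hence the positive integers
occur as degrees of denominators independently, each with probability $1-1/q$.
The values $\kappa_0(k)$ are uniform and independent of each other and of the
degrees. So the contributions of two different pairs $(\deg k,t(k))$ are
independent when the degrees differ by more than $H$, and in all cases both
pairs occur with probability $O(q^{-t-t'})$. These two facts give the
estimates for $\EE|Z-\EE Z|$ and $\EE(Z-Z^\ast)$.
\end{remark}

\end{document}
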